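# Exact strong-coupling limit of the dissociation of a one-dimensional cold molecule

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-dimensional molecule bound by a contact interaction can dissociate on a point barrier, and numerical work has indicated that the maximum dissociation probability saturates as the barrier becomes strong. We prove that this limit exists for all masses and determine it. It is the larger of $(\gamma_1^2+\gamma_2^2)/(\gamma_1+\gamma_2)^2$, where $\gamma_j$ is the barrier strength felt by atom $j$, and the maximum dissociation probability at a hard wall. The latter vanishes for the mass ratios 1 and 3. In particular, the two limits previously estimated as 0.72 and 0.75 both equal $13/18$. We also obtain the transmission and reflection amplitudes to second order in the inverse momentum, with an error bound uniform in the barrier strengths, and from them the corrections to the limit.

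## I. Introduction

Cold atoms in a tight waveguide move in one dimension and have tunable contact interactions [1,2]. Two attracting atoms then form a molecule with a single bound state. Its collision with a narrow barrier is an elementary setting in which reflection, transmission and dissociation compete.

Li, Song, Song and Zhou [3] solved this problem numerically. They observed that the dissociation probability $C$, maximized over the incident momentum, saturates as the barrier strengths $\gamma_1,\gamma_2$ grow. For equal masses and strengths they reported the limit 0.5. For $m_2=3m_1$ they reported about 0.72 when $\gamma_1=5\gamma_2$, about 0.75 when $\gamma_2=5\gamma_1$, and about 1 when one strength vanishes. They gave no formula for these limits.

Several special cases have been studied elsewhere. Polo Gomez, Minguzzi and Olshanii [4] showed that odd waves of two identical atoms do not dissociate, which implies $C\le1/2$ in that case. Zhang and Tan [5] treated the hard wall. They gave exact solutions for the mass ratios 1 and 3, building on Refs. [6,7], together with numerical results and a semiclassical high-energy law. A barrier acting on only one atom was considered in Refs. [8,9]. That a fast composite scatters like its free constituents is the idea of the impulse approximation [10], and an analog has been proved for mean-field solitons [11].

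Here we prove that, for all masses and any fixed ratio $\gamma_1:\gamma_2$,

$$
\lim_{\gamma_1+\gamma_2\to\infty}C^{\max}=\max\left\{\frac{\gamma_1^2+\gamma_2^2}{(\gamma_1+\gamma_2)^2},\;W\right\}.\tag{1}
$$

The number $W$ is the maximum dissociation probability at a hard wall. It depends only on the mass ratio and is zero for both ratios used in Ref. [3]. We also find how the limit is approached. The main difficulty is that the barrier is not a small perturbation at the optimal momentum, and the error must be controlled at all momenta down to the dissociation threshold. We combine complex scaling [12], an identity of Kato's type [13], and ray tracing among crossing $\delta$ lines in the manner of McGuire [14] (see also Ref. [15]).

Sections II and III fix the model and bound its Green function. Section IV gives an exact formula for the error of the impulse approximation, and Sec. V evaluates it. Section VI treats the maximum, and Sec. VII concludes.

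## II. The model

With $\hbar=1$, the Hamiltonian of Ref. [3] is

$$
H=\frac{p_1^2}{2m_1}+\frac{p_2^2}{2m_2}-\alpha\,\delta(x_2-x_1)+\gamma_1\delta(x_1)+\gamma_2\delta(x_2),\tag{2}
$$

where $\alpha>0$ and $\gamma_j\ge0$. For a molecule of momentum $P$ we write

$$
M=m_1+m_2,\quad \mu_j=\frac{m_j}{M},\quad d=\mu_2-\mu_1,\quad v=\frac PM,\quad \epsilon=\frac\alpha v .
$$

A free atom of velocity $v$ has transmission and reflection amplitudes

$$
t_j=\frac{v}{v+i\gamma_j},\qquad r_j=t_j-1 .
$$

We set $z_j=r_jt_j$ and $\bar\jmath=3-j$.

In the coordinates $y_j=\sqrt{2m_j}\,x_j$,

$$
H=-\Delta-2a\,\delta_{L_0}+U,\qquad U=2b_1\delta_{L_1}+2b_2\delta_{L_2},\tag{3}
$$

with $a=\alpha\sqrt{\mu_1\mu_2M/2}$ and $b_j=\gamma_j\sqrt{m_j/2}$. Here $L_j$ is the axis $y_j=0$, and $L_0$ is the line along $\mathbf e=(\sqrt{\mu_1},\sqrt{\mu_2})$. The angle $\omega_j$ between $L_0$ and $L_j$ obeys $\sin\omega_j=\sqrt{\mu_j}$, so $\omega_1+\omega_2=\pi/2$. Put

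$$
\omega=\min_j\omega_j,\qquad \kappa_j=\cot\omega_j,\qquad S=\sin2\omega_j=2\sqrt{\mu_1\mu_2}.
$$

Let $Q$ be the closed quadrant $y_1,y_2\le0$, and let $\ell_0,\ell_1,\ell_2$ be the halves of $L_0,L_1,L_2$ that lie in $Q$. The opposite rays are $-\ell_0,-\ell_1,-\ell_2$. The mirror image of $-\ell_0$ in $L_j$ is called $\ell_j^*$. Polar coordinates are $(\rho,\vartheta)$.

## III. The in state and the Green function

The molecule comes in along $\ell_0$ in the state

$$
\Phi=\sqrt a\,e^{ik\,\mathbf e\cdot\mathbf y-a|n|},\qquad k=v\sqrt{M/2},\qquad E=k^2-a^2,\tag{4}
$$

where $|n|$ is the distance to $L_0$. Dissociation requires $E>0$, which we assume throughout. We also use $\xi=a/k=\epsilon\sqrt{\mu_1\mu_2}$.

Let $G=(H-E-i0)^{-1}$, and let all pairings be bilinear. The Lippmann–Schwinger amplitudes in the molecule channel are

$$
r=-\frac{i}{2k}\mathcal T,\qquad t=1-\frac{i}{2k}\mathcal T,\qquad
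\mathcal T=\langle\Phi^\sharp,U\Phi\rangle-\langle U\Phi^\sharp,GU\Phi\rangle .\tag{5}
$$

Here and below, $f^\sharp=f$ in formulas for $r$, and $f^\sharp(\mathbf y)=f(-\mathbf y)$ in formulas for $t$. As in Ref. [3], $C=1-|t|^2-|r|^2$ and $C^{\max}=\sup_PC$.

All our sources act on test functions as

$$
f(\psi)=\int d\mathfrak m(\vartheta)\int_0^\infty f(\rho,\vartheta)\,\psi(\rho,\vartheta)\,d\rho ,
$$

with a finite measure $\mathfrak m$ and a density analytic in $\rho$. For $\zeta=e^{i\beta}$, the scaled function is $\psi_\zeta=\psi(\zeta\rho,\vartheta)$, and the scaled source $f_\zeta$ has density $\zeta f(\zeta\rho,\vartheta)$. The operator $H-E$ becomes the following form on $H^1(\mathbb R^2)$:

$$
B_\zeta(u,\psi)=\int\left(\nabla u\cdot\nabla\psi-\zeta^2Eu\psi\right)+2\zeta\left(b_1\int_{L_1}+\,b_2\int_{L_2}-\,a\int_{L_0}\right)u\psi .\tag{6}
$$

All contact terms carry the same power of $\zeta$, so they drop out of the identity

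$$
-\operatorname{Im}\left[\zeta^{-1}B_\zeta(u,\bar u)\right]=\sin\beta\,\|u\|_E^2,\qquad \|u\|_E^2=\|\nabla u\|^2+E\|u\|^2 .\tag{7}
$$

By the Lax–Milgram theorem, $B_\zeta$ is invertible for $0<\beta<\pi/2$.

**Lemma 1.** *Suppose that the densities of $f_\zeta$ and $g_\zeta$ decay exponentially, locally uniformly for $\beta$ in an open interval. Then $\langle g,Gf\rangle:=g_\zeta(B_\zeta^{-1}f_\zeta)$ is the same for all $\beta\in(0,\pi/2)$ in that interval, and*

$$
|\langle g,Gf\rangle|\le\frac{\|f\|_\beta\|g\|_\beta}{2\sqrt E\sin\beta},\qquad
\|f\|_\beta=\int d\mathfrak m\,\|f(\zeta\,\cdot,\vartheta)\|_{L^2(0,\infty)} .\tag{8}
$$

*If the interval contains $0$, as it does for $U\Phi$, this pairing is the boundary value of the resolvent.*

*Proof.* On any line, $\int|u|^2\le\|u\|\,\|\nabla u\|\le\|u\|_E^2/(2\sqrt E)$. Together with Eq. (7), this gives Eq. (8).

Now allow $|\zeta|\ne1$. The pairing is holomorphic in $\zeta$. A change of variables shows that it is unchanged when $\zeta$ is multiplied by a positive number, so it is constant. If $E$ is given a small positive imaginary part, the same argument reaches $\zeta=1$. The imaginary part can then be removed at fixed $\beta>0$. ∎

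The bound (8) does not depend on the couplings.

## IV. Impulse approximation in the molecule channel

For $0\le\sigma\le\pi$ define

$$
\varphi_\sigma=e^{-\rho(ik\cos\sigma+a\sin\sigma)},\qquad q(\sigma)=k\sin\sigma+ia\cos\sigma .\tag{9}
$$

If $\sigma=\pm\vartheta+\text{const}$, then $\varphi_\sigma$ is a complex plane wave of energy $E$, and $\rho^{-1}\partial_\sigma\varphi_\sigma=iq\varphi_\sigma$. In particular $\Phi=\sqrt a\,\varphi_\sigma$, with $\sigma$ the angle from $\ell_0$.

Unless stated otherwise, all pairings are scaled with an angle satisfying

$$
0<\tan\beta<\xi\tan(\omega/2).\tag{10}
$$

With $\bar\sigma=(\sigma+\sigma')/2$, the scaled product $\varphi_\sigma\varphi_{\sigma'}$ has modulus

$$
\exp\left[2\rho\cos\tfrac{\sigma-\sigma'}2\,\left(k\sin\beta\cos\bar\sigma-a\cos\beta\sin\bar\sigma\right)\right].
$$

It therefore decays whenever $\sigma+\sigma'\ge\omega$, except for $\{\sigma,\sigma'\}=\{0,\pi\}$.

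Letting the two atoms scatter independently gives the trial state

$$
\Psi_0=\Phi(y_1,y_2)+r_1\Phi(|y_1|,y_2)+r_2\Phi(y_1,|y_2|)+r_1r_2\Phi(|y_1|,|y_2|).\tag{11}
$$

Its residual $F=(H-E)\Psi_0$ is supported on rays and has three origins. On the barriers, the derivative of $e^{-a|n|}$ spoils the jump condition. On $\ell_0$, the singly reflected waves cross the well without scattering. On $\ell_j^*$, these waves have a kink where there is no well. Direct differentiation gives Table I.

**Table I.** The residual and the trial state on the rays.

| Ray | Density of $F/(2a^{3/2})$ | $\Psi_0/\sqrt a$ |
|---|---|---|
| $\ell_j$ | $r_j\cos\omega_j\,(\varphi_{\omega_j}-r_{\bar\jmath}\varphi_{\pi-\omega_j})$ | $t_j(\varphi_{\omega_j}+r_{\bar\jmath}\varphi_{\pi-\omega_j})$ |
| $-\ell_j$ | $-r_jt_{\bar\jmath}\cos\omega_j\,\varphi_{\pi-\omega_j}$ | $t_1t_2\varphi_{\pi-\omega_j}$ |
| $\ell_0$ | $-r_1\varphi_{2\omega_1}-r_2\varphi_{2\omega_2}$ | $\varphi_0+r_1\varphi_{2\omega_1}+r_2\varphi_{2\omega_2}+r_1r_2\varphi_\pi$ |
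| $-\ell_0$ | $0$ | $t_1t_2\varphi_\pi$ |
| $\ell_j^*$ | $r_jt_{\bar\jmath}\varphi_\pi$ | $t_{\bar\jmath}(\varphi_{2\omega_{\bar\jmath}}+r_j\varphi_\pi)$ |

The difference $\Psi_0-\Phi$ contains only waves with $\sigma\ge\omega$, so it lies in $H^1$ after scaling. Hence $GF=GU\Phi+\Psi_0-\Phi$. Using this relation, its $\sharp$ version and the symmetry of $B_\zeta$ in Eq. (5), we find

$$
\mathcal T=\left[(U\Phi)(\Psi_0^\sharp)-F^\sharp(\Phi)\right]+F^\sharp(\Psi_0)-\langle F^\sharp,GF\rangle .
$$

By Green's formula, the bracket is the limit of $\oint(\Phi\,\partial_\rho\Psi_0^\sharp-\Psi_0^\sharp\,\partial_\rho\Phi)$ over large circles. The Wronskian of $\Phi$ with itself vanishes. All other products decay, except $\Phi(\mathbf y)\Phi(-\mathbf y)$, whose Wronskian integrates to $2ik$ near $\ell_0$ and to $-2ik$ near $-\ell_0$. The bracket is thus $2ik\,r_1r_2$ for $r$ and $2ik(t_1t_2-1)$ for $t$. We obtain the exact identity

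$$
\left.\begin{matrix}r-r_1r_2\\ t-t_1t_2\end{matrix}\right\}=-\frac{i}{2k}\left[F^\sharp(\Psi_0)-\langle F^\sharp,GF\rangle\right].\tag{12}
$$

## V. Multiple reflection method

In this section $\epsilon$ is small, and all implied constants depend only on the mass ratio.

### A. Paths

A *path* starts on $\ell_0$ and turns about the origin in either sense. At each of the six rays $\pm\ell_0,\pm\ell_1,\pm\ell_2$ it either continues or reverses. Let $\sigma$ be the total angle swept. The path stops at $\sigma=\pi$, so the paths form a finite tree.

Each segment of the tree carries a wave $A\varphi_\sigma$. The amplitude $A$ starts at 1. At a ray of strength $b\in\{b_1,b_2,-a\}$ it is multiplied by

$$
\tau=\frac{q}{q+ib}\ \ \text{(continuing)},\qquad \varrho=\frac{-ib}{q+ib}\ \ \text{(reversing)},\tag{13}
$$

where $q=q(\sigma)$. The three waves that meet there then satisfy the continuity and jump conditions exactly. Their value on the ray is $\tau$ times the arriving wave.

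Define $A^0$ in the same way, using the factors $(t_j,r_j)$ on $L_j$ and $(1,0)$ on $L_0$. Then $\Psi_0=\sqrt a\sum A^0\varphi_\sigma$, where the sum runs over segments.

A path with $A^0\ne0$ meets $L_j$ only at $\sigma=\omega_j$ or $\pi-\omega_j$. Since $\partial_q\tau=-\tau\varrho/q$, both factors in Eq. (13) differ from their values in $A^0$ by

$$
\begin{aligned}
&-i\xi\kappa_jz_j+O(\epsilon^2)&&\text{on }L_j\text{ at }\sigma=\omega_j,\\
&+i\xi\kappa_jz_j+O(\epsilon^2)&&\text{on }L_j\text{ at }\sigma=\pi-\omega_j,\\
&i\xi/\sin\sigma+O(\epsilon^2)&&\text{on }L_0 .
\end{aligned}\tag{14}
$$

The errors are uniform in $b_j\ge0$, because $|q+ib_j|$ is at least a constant times $k+b_j$. In particular, $A-A^0=O(\epsilon)$.

### B. The remainder

Choose $\sigma_0\in(\pi-\omega/2,\pi)$ so that no path meets one of the six rays with $\sigma\in[\sigma_0,\pi)$. Let $\chi(\sigma)$ be smooth, equal to 1 for $\sigma\le\sigma_0$ and equal to 0 near $\pi$. Define

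$$
w=\sqrt a\sum(A-A^0)\,\chi(\sigma)\,(\varphi_\sigma-\varphi_\pi).\tag{15}
$$

This function is continuous across the rays and vanishes at the origin. It contains only waves with $\sigma\ge\omega$, so $w_\zeta\in H^1$.

**Lemma 2.** *The right-hand side of Eq. (12) equals $-\frac{i}{2k}F^\sharp(\Psi_0+w)+O(\epsilon^3)$.*

*Proof.* Put $F_1=(H-E)(\Psi_0+w)$, so that $GF=GF_1-w$. The symmetry of $B_\zeta$ gives

$$
F^\sharp(\Psi_0)-\langle F^\sharp,GF\rangle=F^\sharp(\Psi_0+w)+F_1(w^\sharp)-\langle F_1^\sharp,GF_1\rangle .\tag{16}
$$

In $\Psi_0+w$, the waves $\varphi_\sigma$ have their exact amplitudes at every meeting with $\sigma<\pi$. At $\sigma=\pi$ they are those of $\Psi_0$. The coefficient of the subtracted wave, $w_0(\vartheta)=\sqrt a\sum(A-A^0)\chi$, is constant near each of the six rays. Therefore $F_1$ consists of three parts:

1. the entries of Table I on $\ell_1^*$ and $\ell_2^*$;
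2. the densities $-2b\,w_0\varphi_\pi$ on the six rays;
3. a part with $d\mathfrak m=d\vartheta$ and density

$$
-\sqrt a\sum(A-A^0)\left[\chi''\,\frac{\varphi_\sigma-\varphi_\pi}{\rho}+2i\chi'q\,\varphi_\sigma+\chi\,(a^2\rho-ik)\,\varphi_\pi\right].
$$

Part 2 stays bounded for large $b_j$. Indeed, $b\tau=iq\varrho$ implies

$$
b_j(A\tau-A^0t_j)=i\left(Aq\varrho-A^0k\sqrt{\mu_j}\,r_j\right)=O(k\epsilon)
$$

for each arriving wave. Also $(\varphi_\sigma-\varphi_\pi)/\rho=-i\int_\sigma^\pi q\varphi_{\sigma'}\,d\sigma'$.

Thus $F_1$ is built only from waves with $\sigma\ge\sigma_0$, which decay for every $\beta\in(0,\pi/2)$. By Lemma 1 we may move to $\beta=\pi/4$. There the density of $F_1$ is $O\!\left(a^{3/2}(1+k\rho)e^{-k\rho/3}\right)$, and Eq. (8) gives

$$
\langle F_1^\sharp,GF_1\rangle=O(a^3/k^2).
$$

In $F_1(w^\sharp)$, every product of waves has $\cos\sigma+\cos\sigma'\le\cos\omega-\cos(\omega/2)<0$. We rotate the radial integral to $\beta=\pi/4$, where the products decay on the scale $1/k$. Since the amplitudes in $w$ are $O(\epsilon\sqrt a)$, we get $F_1(w^\sharp)=O(a^3/k^2)$. Dividing by $2k$ proves the lemma. ∎

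### C. The amplitudes

It remains to evaluate $F^\sharp(\Psi_0+w)$, which is a finite sum of integrals

$$
\int_0^\infty\varphi_\sigma\varphi_{\sigma'}\,d\rho=\frac1{ik(\cos\sigma+\cos\sigma')+a(\sin\sigma+\sin\sigma')} .
$$

For $r$, each source is paired with the waves on its own ray. For $t$, it is paired with those on the opposite ray.

Call a pair *resonant* if $\sigma+\sigma'=\pi$. Let $c$ be the product of the two coefficients, normalized as in Table I. The pair contributes to the amplitude

$$
-\frac{i\xi\,c}{2\sin\sigma}\ \ \text{(resonant)},\qquad
-\frac{\xi^2c}{\cos\sigma+\cos\sigma'}+O(\epsilon^3)\ \ \text{(nonresonant)}.\tag{17}
$$

Nonresonant pairs involving $w$ are therefore $O(\epsilon^3)$. In resonant pairs $\chi=1$, and Eq. (14) supplies the amplitudes with sufficient accuracy.

We now list the resonant waves. A path that leaves $Q$ cannot return before $\sigma=\pi$. It reaches $-\ell_j$ no earlier than $\sigma=\pi-\omega_j$, and it reaches $-\ell_0$ no earlier than $\sigma=\pi$. Inside $Q$, every excursion from $\ell_0$ back to $\ell_0$ sweeps $2\omega_1$ or $2\omega_2$. The following resonant waves are always present, with these values on the rays up to $O(\epsilon^2)$:

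$$
\begin{aligned}
\ell_j,\ \sigma=\omega_j:&\quad t_j-i\xi\kappa_jz_j,\\
\ell_j,\ \sigma=\pi-\omega_j:&\quad (r_{\bar\jmath}-i\xi\kappa_{\bar\jmath}z_{\bar\jmath})(1+i\xi/S)(t_j+i\xi\kappa_jz_j),\\
-\ell_j,\ \sigma=\pi-\omega_j:&\quad (t_{\bar\jmath}-i\xi\kappa_{\bar\jmath}z_{\bar\jmath})(t_j+i\xi\kappa_jz_j),\\
\ell_0,\ \sigma=2\omega_j:&\quad (r_j-i\xi\kappa_jz_j)(1+i\xi/S).
\end{aligned}
$$

At first order, Eq. (17) gives only $i\xi r_1r_2/S=i\epsilon r_1r_2/2$, a contribution to $r$ from $\ell_0$. The second-order terms are collected in Table II.

**Table II.** Second-order contributions in units of $\xi^2/2$, to be summed over $j=1,2$.

| Source | $r$, resonant | $r$, nonresonant | $t$, resonant | $t$, nonresonant |
|---|---|---|---|---|
| $\pm\ell_j$ | $2\kappa_j^2r_1r_2z_j-z_1z_2+\frac{z_jr_{\bar\jmath}}{2\mu_j}$ | $-2z_j(1+z_{\bar\jmath})$ | $2\kappa_j^2r_j^2t_1t_2-z_1z_2$ | $-2z_1z_2$ |
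| $\ell_0$ | $\frac{z_jr_{\bar\jmath}}{2\mu_j}-\frac{r_1r_2}{S^2}$ | $\frac{r_j}{\mu_{\bar\jmath}}-\frac{r_j^2r_{\bar\jmath}}{\mu_j}+\frac{r_j^2}{\mu_{\bar\jmath}-\mu_j}$ | $0$ | $-\frac{r_jt_1t_2}{\mu_j}$ |
| $\ell_j^*$ | $0$ | $r_jt_{\bar\jmath}^2\left(\frac1{\mu_{\bar\jmath}}+r_j\right)$ | $0$ | $\frac{r_jt_1t_2}{\mu_j}+z_1z_2$ |

Further resonances occur only if $\omega_{\bar\jmath}=m\,\omega_j$ for an integer $m$. They come from paths that bounce between $\ell_0$ and $\ell_j$, and they affect only $r$. The new wave has amplitude $O(\epsilon^{m-1})$ on $\ell_0$ and $O(\epsilon^m)$ on $\ell_j$, so only two cases matter.

- For $m=2$, that is $m_{\bar\jmath}=3m_j$, the wave $(i\xi/S)r_j^2\varphi_{4\omega_j}$ on $\ell_0$ adds $-\epsilon^2r_j^3/8$.
- For $m=1$, that is $m_1=m_2$, the pair producing $r_j^2/(\mu_{\bar\jmath}-\mu_j)$ becomes resonant. It contributes $\frac{i\xi}2r_j(r_j-i\xi z_j)(1+i\xi)$ instead. The wave $i\xi z_j\varphi_{3\pi/4}$ on $\ell_j$ adds a further $\xi^2r_jz_j/2$.

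Summing these terms with $t_j=1+r_j$ proves the following result.

**Theorem 1.** *Let $p=\mu_2r_1-\mu_1r_2$. As $\epsilon\to0$, uniformly in $\gamma_1,\gamma_2\ge0$,*

$$
t=t_1t_2\,(1+\epsilon^2p^2)+O(\epsilon^3),\qquad
r=r_1r_2+i\epsilon X+\epsilon^2(Z+Y)+O(\epsilon^3),\tag{18}
$$

*where*

$$
Z=\mu_1^2r_1+\mu_2^2r_2+r_1r_2\left(p^2+\tfrac32dp+\tfrac12+\tfrac34d^2\right).
$$

*For unequal masses,*

$$
X=\tfrac12r_1r_2,\qquad Y=\frac{\mu_1\mu_2}{d}\left(\mu_1r_1^2-\mu_2r_2^2\right),
$$

*and $-r_j^3/8$ is added to $Y$ if $m_{\bar\jmath}=3m_j$. For equal masses,*

$$
X=\tfrac14(r_1+r_2)^2,\qquad Y=\tfrac14(r_1^3+r_2^3).
$$

Two earlier results provide checks. At $r_j=-1$, Eq. (18) gives $C=\epsilon^2/4+O(\epsilon^3)$, which is the semiclassical hard-wall law of Ref. [5]. The $\epsilon^2$ term cancels exactly at the mass ratios 1 and 3. For equal masses and strengths, Eq. (18) gives $|t-r|=1+O(\epsilon^3)$, as Ref. [4] requires.

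At leading order, Theorem 1 says

$$
C=D+O(\epsilon),\qquad D=|t_1r_2|^2+|r_1t_2|^2=\frac{v^2(\gamma_1^2+\gamma_2^2)}{(v^2+\gamma_1^2)(v^2+\gamma_2^2)} .\tag{19}
$$

The molecule thus breaks when exactly one atom is reflected. For unequal masses the error in Eq. (19) is $O(\epsilon^2)$.

## VI. The maximum dissociation probability

### A. Bounded momenta

Theorem 1 does not cover momenta near threshold, where a strong barrier acts as a hard wall. The wall problem has $r_j=-1$ and $t_j=0$, with $B_\zeta$ restricted to functions that vanish on $L_1\cup L_2$. Its scattering state is $\Psi_0-GF$, and Eq. (12) gives its reflection amplitude $r_{\rm w}$. We define

$$
W=\sup_P\left(1-|r_{\rm w}|^2\right).
$$

By scaling, $W$ depends only on $m_1/m_2$.

**Lemma 3.** *Fix $k_1>a$. As $\min(b_1,b_2)\to\infty$, we have $t\to0$ and $r\to r_{\rm w}$ uniformly for $a<k\le k_1$.*

*Proof.* Fix $\beta$ satisfying Eq. (10) with $\xi=a/k_1$. The densities of $F_\zeta$ then decay exponentially, uniformly in $k\in[a,k_1]$ and in $b_j$. Constants $K$ below are uniform in the same sense. Put

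$$
u=B_\zeta^{-1}F_\zeta,\qquad N=\|u\|_E,\qquad \varpi=\frac1{1+\rho},\qquad J^2=\int_{L_1\cup L_2}\varpi|u|^2 .
$$

Integrating $\partial_\vartheta u$ from the nearest axis shows that, on every ray,

$$
\int_0^\infty\varpi|u|^2\,d\rho\le K(J^2+N^2).\tag{20}
$$

Hence $|F_\zeta(\bar u)|\le K(J+N)$, and Eq. (7) gives $N^2\le K(1+J)$. Next we test the equation with $\varpi\bar u$, isolate the barrier terms, and bound the others by Eq. (20). This gives

$$
\min(b_1,b_2)\,J^2\le K(J^2+N^2+J+N)\le K'(1+J^2).
$$

So $J\to0$ and $N$ stays bounded. The same holds for the wall problem, where $J=0$.

Take any sequence with $b_1,b_2\to\infty$ and $k\to k_*\in[a,k_1]$. A subsequence of the $u$ converges weakly in $H^1_{\rm loc}$, and strongly in $L^2$ on bounded parts of the rays. The limit vanishes on the axes and has finite norm $\|\cdot\|_E$. It solves the wall equation at $k_*$ against compactly supported test functions.

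Such a solution is unique, even at $E=0$. Let $\tilde u$ be the difference of two solutions. Since it vanishes on the axes, the angular Poincaré inequality gives $\tilde u/\rho\in L^2$. Test with $\chi_R^2\,\overline{\tilde u}$, where $\chi_R$ is a radial cutoff between $R$ and $2R$, and take the imaginary part as in Eq. (7). Then

$$
\sin\beta\int\chi_R^2|\nabla\tilde u|^2\le K\int_{\rho>R}|\nabla\tilde u|\,\frac{|\tilde u|}{\rho}\longrightarrow0
$$

as $R\to\infty$, so $\tilde u=0$.

By Eq. (20) and the decay of the sources, $F_\zeta^\sharp(u)$ converges to a value that depends only on $k_*$. The same value results from any sequence of wall problems with $k\to k_*$. The term $F^\sharp(\Psi_0)$ is continuous in $k,r_1,r_2$. Thus $r-r_{\rm w}\to0$ along the sequence.

By uniqueness, the limit of $u$ vanishes outside the interior of $Q$, as does the limit of $\Psi_0$. The inverted source has no support in that interior, so $t\to0$. Every sequence has a subsequence of this kind, and hence the convergence is uniform. ∎

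For the mass ratios 1 and 3, the hard wall causes no dissociation [5–7]. We verify this in the present notation.

For $m_1=m_2$, the two paths meet $\ell_0$ at $\sigma=\pi/2$ with amplitude $-1$. The resulting waves return at $\sigma=\pi$ with the common amplitude $(k+ia)/(k-ia)$.

For $m_2=3m_1$, put $q=q(\pi/3)$ and $q'=q(2\pi/3)=q-ia=\bar q$. Let $(\tau,\varrho)$ and $(\tau',\varrho')$ be the corresponding factors (13) on $\ell_0$. The wave leaving $\ell_0$ toward $\ell_2$ at $\sigma=2\pi/3$ has amplitude $\varrho\tau'-\varrho'=0$. The remaining waves reach $\ell_0$ at $\sigma=\pi$ from opposite sides, with the common amplitude $\tau=\tau'-\varrho\varrho'=q/\bar q$.

In both cases the last two waves form an outgoing molecule, so the path sum is an exact solution. It differs from $\Psi_0$ only by waves with $\sigma\ge\omega$ and therefore equals $\Psi_0-GF$. Green's formula, as in Sec. IV, identifies the common amplitude with $r_{\rm w}$. Thus $|r_{\rm w}|=1$ and $W=0$.

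### B. The limit

Write

$$
\lambda=\gamma_1+\gamma_2,\qquad h=\frac{\gamma_2-\gamma_1}{\lambda},\qquad D_*=\frac{1+h^2}{2}=\frac{\gamma_1^2+\gamma_2^2}{(\gamma_1+\gamma_2)^2}.
$$

**Theorem 2.** *Fix the masses, $\alpha>0$ and $h\in[-1,1]$. Then $C^{\max}\to\max\{D_*,W\}$ as $\lambda\to\infty$. For $m_1/m_2\in\{1/3,1,3\}$ the limit is $D_*$.*

*Proof.* Let $|h|<1$ and write $v=\sqrt{\gamma_1\gamma_2}\,e^\nu$. Equation (19) becomes

$$
D=\frac{D_*}{1+(1-h^2)\sinh^2\nu}.\tag{21}
$$

Fix a large $V$. For $v\ge V$, Theorem 1 gives $C\le D_*+O(\alpha/V)$, uniformly in $\lambda$. For $v\le V$, Lemma 3 gives $C\le W+o(1)$ uniformly. Letting $\lambda\to\infty$ and then $V\to\infty$ proves the upper bound.

For the lower bound, $C\to D_*$ at $\nu=0$, while $C\to1-|r_{\rm w}|^2$ at each fixed $P$.

If $|h|=1$, then $C\le1=D_*$ by definition, and Eq. (19) gives $C\to1$ at $v=\sqrt{\alpha\lambda}$. ∎

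### C. Approach to the limit

**Theorem 3.** *Let $|h|<1$ and $\eta=\alpha/\lambda\to0$. Suppose that $W<D_*$, as is always the case for $m_1/m_2\in\{1/3,1,3\}$. Then the maximum lies at $P=M\sqrt{\gamma_1\gamma_2}\,[1+O(\eta)]$. For equal masses,*

$$
C^{\max}=D_*-\frac{h^2}{2}\,\eta-\left[\frac12-\frac{h^4}{4(1+h^2)}\right]\eta^2+O(\eta^3).\tag{22}
$$

*For unequal masses, $C^{\max}=D_*+\Lambda\eta^2+O(\eta^3)$, where*

$$
\Lambda=\begin{cases}
\frac18\,(2+11h-12h^2),& m_2=3m_1,\\[2pt]
\frac18\,(2-11h-12h^2),& m_1=3m_2,\\[2pt]
\frac14+\frac{d^2}2+\frac{h}{2d}-h^2(1+d^2),&\text{otherwise.}
\end{cases}\tag{23}
$$

*Without the hypothesis on $W$, the same formulas hold for the maximum over $v\ge\sqrt{\alpha\lambda}$.*

*Proof.* The bounds in the previous proof, together with Eq. (21), confine the maximum to $|\nu|\le1$ for large $\lambda$. In that range, Theorem 1 gives

$$
C=D(\nu)+\eta D_1(\nu)+\eta^2D_2(\nu)+O(\eta^3),
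$$

with smooth $D_1$ and $D_2$. The maximum of $D$ at $\nu=0$ is nondegenerate. Hence the maximum of $C$ lies at $\nu=O(\eta)$, and

$$
C^{\max}=D_*+\eta D_1(0)+\eta^2\left[D_2(0)+\frac{D_1'(0)^2}{4D_*(1-h^2)}\right]+O(\eta^3).\tag{24}
$$

At $\nu=0$, put $s=v/\lambda=\frac12\sqrt{1-h^2}$. Then

$$
\epsilon=\frac\eta s,\qquad r_j=-\frac{\gamma_j}{\lambda}-is,\qquad r_1r_2=-t_1t_2=is,
$$

and

$$
\operatorname{Re}p^2=\frac{(h-d)^2-(1-h^2)d^2}{4},\qquad
\frac{\operatorname{Im}Z}{s}=\operatorname{Re}p^2+\frac{3d(h-d)+d^2}{4}.
$$

Equation (18) gives

$$
-D_2(0)=2\operatorname{Re}p^2+\frac{|X|^2}{s^2}+\frac{2\operatorname{Im}(Z+Y)}{s}.
$$

For unequal masses, $D_1\equiv0$ and $|X|^2=s^2/4$. Also $\operatorname{Im}Y/s=-(1-d^2)(d+h)/(4d)$, which yields the last line of Eq. (23). When $m_2=3m_1$, the extra term in $Y$ adds $(1-h)(2h-1)/8$ to $D_2(0)$. This yields the first line, and exchanging the atoms yields the second.

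For equal masses,

$$
D_1=\frac{2\epsilon}{\eta}\operatorname{Im}\left(\overline{r_1r_2}\,X\right)=-\frac{h^2}{2}\,e^{-2\nu}\left(\frac{D}{D_*}\right)^2 ,
$$

so $D_1(0)=-h^2/2$ and $D_1'(0)=h^2$. At $\nu=0$ we have $|X|=(2-h^2)/4$ and $\operatorname{Im}Y/s=-(1+2h^2)/4$. Hence

$$
D_2(0)=-\frac12-\frac{h^4}{4(1-h^2)} .
$$

Substitution in Eq. (24) gives Eq. (22). ∎

Table III applies these results to the cases computed in Ref. [3].

**Table III.** The maximum dissociation probability, with $\eta=\alpha/(\gamma_1+\gamma_2)$.

| Masses | Strengths | Limit reported in Ref. [3] | $C^{\max}$ proved here |
|---|---|---|---|
| $m_1=m_2$ | $\gamma_1=\gamma_2$ | 0.5 | $\frac12-\frac12\eta^2+O(\eta^3)$ |
| $m_2=3m_1$ | $\gamma_1=5\gamma_2$ | about 0.72 | $\frac{13}{18}-\frac43\eta^2+O(\eta^3)$ |
| $m_2=3m_1$ | $\gamma_2=5\gamma_1$ | about 0.75 | $\frac{13}{18}+\frac12\eta^2+O(\eta^3)$ |
| $m_2=3m_1$ | $\gamma_1\gamma_2=0$ | about 1 | $1+o(1)$ |

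## VII. Discussion and conclusion

A strong barrier dissociates the molecule by two mechanisms that act at separate momenta. Near $v=\sqrt{\gamma_1\gamma_2}$, one atom is transmitted and the other reflected, with a maximum probability $D_*$ that is independent of the masses. At $v$ of order $\alpha$, both atoms are reflected, and the collision may still break their bond. The limit of $C^{\max}$ is the larger of the two maxima.

The value 0.75 reported in Ref. [3] is therefore not the limit. Both cases with strength ratio 5 tend to $13/18\approx0.722$. One approaches it from below and the other from above, in the same order as the reported values. Thus the advantage of giving the lighter atom the weaker barrier is, in these cases, a correction of order $\eta^2$. Our error constants are not explicit, so we make no quantitative comparison at the finite couplings of Ref. [3].

We have not evaluated $W$ at other mass ratios. The numerical results of Ref. [5] indicate that it is small for ratios between 1 and 4.3 and reaches 1 near 75.8. On that evidence, both alternatives in Eq. (1) occur.

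## References

[1] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).

[2] C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. **82**, 1225 (2010).

[3] W.-L. Li, H.-J. Song, T.-L. Song, and D. L. Zhou, Commun. Theor. Phys. **75**, 125502 (2023); arXiv:2307.06028.

[4] J. Polo Gomez, A. Minguzzi, and M. Olshanii, New J. Phys. **21**, 023008 (2019).

[5] X. Zhang and S. Tan, *Scattering of a weakly bound dimer from a hard wall in one dimension*, arXiv:2601.04662.

[6] M. Gaudin, Phys. Rev. A **4**, 386 (1971).

[7] Y. Liu, F. Qi, Y. Zhang, and S. Chen, iScience **22**, 181 (2019).

[8] N. Ahsan and A. Volya, arXiv:1010.3973.

[9] N. Shypka, O. Hryhorchak, and V. Pastukhov, *One-dimensional tunneling of the two-body bound state*, arXiv:2510.11932.

[10] G. F. Chew, Phys. Rev. **80**, 196 (1950).

[11] J. Holmer, J. Marzuola, and M. Zworski, Commun. Math. Phys. **274**, 187 (2007).

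[12] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22**, 269 (1971); E. Balslev and J. M. Combes, *ibid.* **22**, 280 (1971). Equation (7) is a complex-scaled form of the virial argument for Coulomb systems; see J. Weidmann, Bull. Am. Math. Soc. **73**, 452 (1967).

[13] T. Kato, Phys. Rev. **80**, 475 (1950).

[14] J. B. McGuire, J. Math. Phys. **5**, 622 (1964).

[15] Y.-C. Yu, W.-J. Qiu, and X. Cai, *Quantum scattering by intersecting δ-potential barriers: from Gaudin's kaleidoscope to quantum Galperin billiards*, arXiv:2609.23406.
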